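\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Tc}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Yang's inequality in hyperbolic space]{Yang's inequality for Dirichlet eigenvalues in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

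\begin{abstract}
We prove that the Dirichlet eigenvalues of every bounded domain in hyperbolic $n$-space satisfy Yang's inequality with the optimal coefficient $4/n$.

Cheng conjectured that one may also subtract $(n-1)^2/4$ from each eigenvalue. We prove this for all domains whenever $\lambda_{k+1}$ lies outside a compact interval that depends only on $n$. Inside that interval we prove it with the subtracted constant lowered by at most $3(n-1)/8$, and the exact statement remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded open set in a complete Riemannian manifold of dimension $n\ge2$, and let
$$\lambda_1\le\lambda_2\le\lambda_3\le\cdots$$
be its Dirichlet eigenvalues, repeated according to multiplicity. An inequality among them is \emph{universal} when its constants do not involve $\Omega$. In $\R^n$ the subject begins with Payne, P\'olya and Weinberger \cite{PPW} and with Hile and Protter \cite{HP}. Their results are contained in the inequality of Yang \cite{Yang,CY07},
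\begin{equation}\label{eq:yang}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i .
\end{equation}
See \cite{Ash02} for a survey. By Weyl's law, the coefficient $4/n$ cannot be lowered on any manifold.

On the unit sphere, Cheng and Yang \cite{CY05} obtained \eqref{eq:yang} with the last factor replaced by $\lambda_i+n^2/4$. On a submanifold of Euclidean space one adds a mean curvature term instead \cite{CC,EHI}. Through Nash's theorem this applies to any manifold, but the constant added to $\lambda_i$ is then unspecified.

On the hyperbolic space $\HH^n$ of curvature $-1$, one expects to \emph{subtract} a constant. The bottom of the spectrum is
$$\lambda_*=\frac{(n-1)^2}{4}.$$
After work on the plane \cite{HM,Ash02}, Cheng and Yang \cite{CY09} proved that
\begin{equation}\label{eq:CY}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le 4\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)(\lambda_i-\lambda_*).
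\end{equation}
The coefficient here is $n$ times too large. The following conjecture is due to Cheng \cite{Cheng}; we quote it from \cite{Luo}.

\begin{conj}
For every bounded domain in $\HH^n$, inequality \eqref{eq:CY} holds with $4/n$ in place of $4$.
\end{conj}

The best results known to us are those of Luo \cite{Luo}, who improved a theorem of Luo and Zheng (see \cite[Theorem 1.1]{Luo}). In the upper half-space model with height $y$, he obtained the coefficient
$$\frac4n\cdot\frac{\sup_\Omega y^2}{\inf_\Omega y^2},$$
and he obtained $4(1+\eps)/n$ for domains in a thin tube around a geodesic. These estimates depend on the domain and deteriorate as it grows.

Following Harrell and Stubbe \cite{HS}, we replace $\lambda_{k+1}$ by a real parameter.

\begin{dfn}
We say that $\Omega$ satisfies \textbf{Yang's inequality with shift $c$ at energy $z$} if
\begin{equation}\label{eq:Y}
\sum_i(z-\lambda_i)_+^2\le\frac4n\sum_i(z-\lambda_i)_+(\lambda_i-c).
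\end{equation}
\end{dfn}

Thus \eqref{eq:yang} is the case $c=0$, $z=\lambda_{k+1}$, and Cheng's conjecture is the case $c=\lambda_*$, $z=\lambda_{k+1}$. No shift larger than $\lambda_*$ can work for all domains and all energies, as one sees from large balls with $k=1$.

\subsection{The optimal coefficient}

Our first theorem removes the factor $n$ for all domains and all $k$.

\begin{thm}\label{thm:coef}
Let $n\ge2$. Every bounded open set in $\HH^n$ satisfies Yang's inequality at every energy, with shift
$$c_n=\max\Big\{0,\ \lambda_*-\frac{3(n-1)}8\Big\}.$$
\end{thm}

In particular, the Euclidean inequality \eqref{eq:yang} holds in $\HH^n$ as it stands. We have $c_n>0$ for $n\ge3$, and $c_n/\lambda_*\to1$ as $n\to\infty$.

\subsection{The optimal shift}

Our second theorem gives the conjectured inequality, with both constants exact, at the two ends of the spectrum.

\begin{thm}\label{thm:shift}
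For each $n\ge2$ there are constants $\eps_n>0$ and $\Lambda_n<\infty$ such that every bounded open set in $\HH^n$ satisfies Yang's inequality with shift $\lambda_*$ at every energy
$$z\notin(\lambda_*+\eps_n,\ \Lambda_n).$$
\end{thm}

Consequently, Cheng's conjecture holds for all $k$ on every domain with $\lambda_1\ge\Lambda_n$. This covers the two families of \cite{Luo}, with no loss, once they are thin enough. On an arbitrary domain it holds for all $k\ge C_n|\Omega|$. We also obtain a universal bound of the optimal order,
$$\lambda_{k+1}-\lambda_*\le C_nk^{2/n}(\lambda_1-\lambda_*),$$
whereas \eqref{eq:CY} leads to the power $k^2$.

We do not prove the whole conjecture. When $\lambda_*+\eps_n<\lambda_{k+1}<\Lambda_n$ we have only the shift $c_n$. Moreover, $\Lambda_n$ comes from a compactness argument and is not explicit.

The proofs start from an idea of Hua and Yadin \cite{HY}. To prove Yang's inequality on Cayley graphs of amenable groups, they allow the test function to take values in a Hilbert space and choose it to be a harmonic cocycle. Hyperbolic space is itself an amenable group, namely the group of horizontal translations and dilations of the half-space. This group has a harmonic cocycle that is an isometric immersion, which gives the shift $0$ at once.

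The rest needs three further steps. First, we prove a weighted form of the underlying trace identity (Lemma~\ref{lem:main}), which we have not found in the literature. It allows test vector fields that are not gradients, and yields the shift $c_n$. Second, at high energy the remainder in the cocycle inequality is small only where the spectral kernel resembles zero or the kernel of $\R^n$. The linear isoperimetric inequality forces a large interface between these two regions. Third, near $\lambda_*$ we cut the domain along hyperplanes at very little cost.

Section~\ref{sec:not} fixes notation. Section~\ref{sec:univ} contains the general inequalities, which hold on any manifold. Theorems~\ref{thm:coef} and~\ref{thm:shift} are proved in Section~\ref{sec:proofs}, and their consequences are collected in Section~\ref{sec:app}.

\section{Notation and basic identities}\label{sec:not}

\subsection{Spectral kernels}

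We write $\Delta=\dv\nabla$ and $\Gamma(f,h)=\nabla f\cdot\nabla h$. Functions are real unless stated otherwise. Let $H$ be the Dirichlet realization of $-\Delta$ on $\Omega$, with form domain $H^1_0(\Omega)$. Let $(u_i)$ be an orthonormal basis of eigenfunctions, extended by zero outside $\Omega$.

Fix $z>0$ and put
$$a_i=(z-\lambda_i)_+,\qquad G=(z-H)_+,\qquad B=H-z+G=(H-z)_+ .$$
Then $G$ has finite rank, $B\ge0$ and $BG=0$. Sums over $i$ run over the indices with $a_i>0$. The kernels of $G$ and $G^2$, and their diagonals, are
$$G(x,x')=\sum_ia_iu_i(x)u_i(x'),\qquad K(x,x')=\sum_ia_i^2u_i(x)u_i(x'),$$
$$\rho(x)=G(x,x),\qquad \sigma(x)=K(x,x)=\int G(x,x')^2\,dx' .$$
Note that $G(x,x')^2\le\rho(x)\rho(x')$. Set
$$R=\sum_ia_i=\int\rho,\qquad S=\sum_ia_i^2=\int\sigma,\qquad T=\sum_ia_i\lambda_i=zR-S .$$
Inequality \eqref{eq:Y} then reads
\begin{equation}\label{eq:Y2}
nS\le4(T-cR),\qquad\text{or equivalently}\qquad (n+4)S\le4(z-c)R .
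\end{equation}

We shall also use the multilinear forms
\begin{align*}
\tau_2(f,h)&=\tr(fGhG)=\iint f(x)h(x')G(x,x')^2,\\
\tau_3(\phi,f,h)&=\tr(\phi GfGhG)=\iiint\phi(x)f(x')h(x'')G(x,x')G(x',x'')G(x'',x).
\end{align*}
Both are symmetric in all their arguments, and $\tau_2(f,1)=\int f\sigma$.

\subsection{Identities}

Multiplication by a smooth function $f$ preserves the domain of $H$, and
$$D_fu:=H(fu)-fHu=-2\nabla f\cdot\nabla u-u\Delta f .$$
Integration by parts gives, for $u,v$ in the domain of $H$ and smooth $\phi,f,h$,
\begin{align}
\IP{\phi D_fu,v}+\IP{u,\phi D_fv}&=2\int\Gamma(\phi,f)\,uv,\label{eq:id1}\\
\IP{fu,H(hu)}&=\IP{Hu,fhu}+\int\Gamma(f,h)\,u^2 .\label{eq:id2}
\end{align}
Since $(H-z)u_i=-a_iu_i$, we also have
\begin{equation}\label{eq:id3}
B(fu_i)=D_fu_i+C_fu_i,\qquad\text{where } C_f=Gf-fG .
\end{equation}

Let $g\ge0$ be locally Lipschitz. Applying the nonnegative quadratic form of $B$ to each $gu_i$ gives
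\begin{equation}\label{eq:loc1}
\sum_ia_i\big(\|\nabla(gu_i)\|^2-z\|gu_i\|^2\big)+\tau_2(g,g)\ge0,\qquad \tau_2(g,g)\le\Big(\int g\rho\Big)^2 .
\end{equation}
As $\|\nabla(gu_i)\|^2=\int(\lambda_ig^2+|\nabla g|^2)u_i^2$, the first inequality can be written as
\begin{equation}\label{eq:loc2}
\int g^2\sigma\le\int|\nabla g|^2\rho+\tau_2(g,g).
\end{equation}

\subsection{Hyperbolic space}

Throughout, $m=n-1$, and $c,C$ in estimates denote positive constants that depend only on $n$. We use the model $\HH^n=\{x\in\R^n:x_n>0\}$ and write $y=x_n$. The metric is $y^{-2}|dx|^2$, and
$$\Delta=y^2(\partial_1^2+\dots+\partial_n^2)-(n-2)y\,\partial_n .$$
By \cite[Theorem 3.1]{DM}, the heat kernel of $\HH^n$ satisfies
$$p_t(x,x)\le Ct^{-n/2}(1+t)^{(n-3)/2}e^{-\lambda_*t}.$$
It dominates the Dirichlet heat kernel of $\Omega$. Hence, for all $t>0$,
\begin{equation}\label{eq:heat}
\sum_{\lambda_i<z}u_i(x)^2\le Ct^{-n/2}(1+t)^{(n-3)/2}e^{(z-\lambda_*)t}.
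\end{equation}

\section{Weighted universal inequality}\label{sec:univ}

In this section the manifold is arbitrary. Write $G_x=G(x,\cdot)$ and define
$$q_x(f,h)=\IP{fG_x,B(hG_x)}+\sum_ia_i\,B(fu_i)(x)\,B(hu_i)(x).$$
On the span of finitely many smooth functions, $q_x$ is a positive semidefinite symmetric form for almost every $x$. The case $\phi=1$ of the next lemma is the trace identity of Harrell and Stubbe \cite{HS}. The new point is that the error caused by a weight $\phi$ is totally symmetric.

\begin{lem}\label{lem:main}
There is a trilinear form $\Tc$, symmetric in its three arguments and with $\Tc(1,f,h)=0$, such that for all smooth $\phi,f,h$,
$$\int\phi(x)\,q_x(f,h)\,dx=\int\phi\Big(\sum_ia_i\,D_fu_i\,D_hu_i-\sigma\,\Gamma(f,h)\Big)+\Tc(\phi,f,h).$$
\end{lem}

\begin{proof}
We have $(H-z)G_x=-G\,G_x$. So by \eqref{eq:id2}, the first term of $q_x$ contributes
$$\tau_3(\phi,f,h)-\tau_3(\phi,fh,1)+\tau_2(\phi,\Gamma(f,h)).$$

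Expand the second term using \eqref{eq:id3}. The product of the two $D$ terms appears in the statement. The product of the two $C$ terms contributes
\begin{align*}
\sum_ia_i\IP{C_fu_i,\phi C_hu_i}&=\tr\big(\phi\,(Gh-hG)\,G\,(fG-Gf)\big)\\
&=\tau_3(\phi,f,h)-\tau_3(\phi f,h,1)-\tau_3(\phi h,f,1)+\tau_3(\phi fh,1,1).
\end{align*}
For the mixed terms, \eqref{eq:id1} and the symmetry of the matrix $\IP{hu_i,u_j}$ give
\begin{align*}
\sum_ia_i\IP{\phi D_fu_i,C_hu_i}
&=\sum_{i,j}a_ia_j\IP{hu_i,u_j}\IP{\phi D_fu_i,u_j}-\sum_ia_i^2\IP{\phi hD_fu_i,u_i}\\
&=\tau_2(h,\Gamma(\phi,f))-\int\sigma\big(\phi\,\Gamma(f,h)+h\,\Gamma(\phi,f)\big).
\end{align*}
The other mixed term is obtained by exchanging $f$ and $h$.

Adding these contributions gives the identity, with
$$\Tc(\phi,f,h)=2\tau_3(\phi,f,h)+\tau_3(\phi fh,1,1)
+\sum_{\rm cyc}\Big(\tau_2(\phi,\Gamma(f,h))-\tau_3(\phi,fh,1)-\int\sigma\phi\,\Gamma(f,h)\Big).$$
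The sum is over the cyclic permutations of $(\phi,f,h)$, so $\Tc$ is symmetric. When $\phi=1$, the cyclic sum equals $-\tau_3(fh,1,1)-2\tau_3(f,h,1)$, and therefore $\Tc(1,f,h)=0$.
\end{proof}

Taking $\phi=1$ and $h=f$, and dropping the first term of $q_x$, we get
\begin{equation}\label{eq:scalar}
\sum_ia_i\|D_fu_i\|^2-\int\sigma|\nabla f|^2\ \ge\ \sum_ia_i\|B(fu_i)\|^2\ \ge\ 0 .
\end{equation}
As in \cite{HY}, this can be summed over the coordinates of a map into Hilbert space. We keep the remainder.

\begin{prop}\label{prop:hilbert}
Let $\alpha$ be a $C^2$ harmonic isometric immersion of the manifold into a separable real Hilbert space $\Hc$. Define the $\Hc$-valued kernel
$$E(x,x')=2\,d\alpha_x(\nabla_xG)-2\,d\alpha_{x'}(\nabla_{x'}G)+\big(\alpha(x)-\alpha(x')\big)K(x,x').$$
Then
$$4T-nS\ge\frac1{2z}\iint\|E\|_{\Hc}^2 .$$
\end{prop}

\begin{proof}
Let $e\in\Hc$ and $f=\IP{\alpha,e}_\Hc$. This function is harmonic, hence smooth. Insert \eqref{eq:id3} in the right side below. The symmetric kernel of $GfG$ cancels, and we find
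$$\IP{E(x,x'),e}_\Hc=\sum_ia_i\big(u_i(x)\,B(fu_i)(x')-B(fu_i)(x)\,u_i(x')\big).$$
The functions $B(fu_i)$ are orthogonal to the range of $G$. So the squared $L^2$ norm of this kernel is
$$2\sum_ia_i^2\|B(fu_i)\|^2\le2z\sum_ia_i\|B(fu_i)\|^2.$$
Now sum \eqref{eq:scalar} over $e$ in an orthonormal basis. Since $\alpha$ is isometric and harmonic, $\sum_e|\nabla f|^2=n$ and $\sum_e\|D_fu_i\|^2=4\lambda_i$.
\end{proof}

The symmetry of $\Tc$ gives a version of \eqref{eq:scalar} for vector fields that need not be gradients.

\begin{thm}\label{thm:field}
Let $\Psi=f_1+\mathrm if_2$ be a smooth complex function, and let $X=f_1\nabla f_2-f_2\nabla f_1$. Then
$$\int\sigma|X|^2\le\sum_ia_i\big\|2X\cdot\nabla u_i+u_i\dv X\big\|^2+\int\rho\,|\nabla\Psi|^4 .$$
\end{thm}

\begin{proof}
Put $f_3=f_1^2+f_2^2$ and
$$W=\begin{pmatrix}f_3&0&-f_1/2\\0&f_3&-f_2/2\\-f_1/2&-f_2/2&1/4\end{pmatrix}.$$
This matrix is positive semidefinite at each point, because
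\begin{equation}\label{eq:squares}
\sum_{j,l}W_{jl}\xi_j\xi_l=(f_1\xi_2-f_2\xi_1)^2+\big(f_1\xi_1+f_2\xi_2-\tfrac12\xi_3\big)^2 .
\end{equation}
Hence $\sum_{j,l}W_{jl}(x)q_x(f_j,f_l)\ge0$ almost everywhere. By Lemma~\ref{lem:main},
$$\sum_{j,l}\Tc(W_{jl},f_j,f_l)=\sum_{j=1}^2\big(\Tc(f_3,f_j,f_j)-\Tc(f_j,f_j,f_3)\big)+\tfrac14\Tc(1,f_3,f_3)=0 .$$
The lemma therefore gives
$$\int\sigma\sum_{j,l}W_{jl}\,\Gamma(f_j,f_l)\le\sum_ia_i\int\sum_{j,l}W_{jl}\,D_{f_j}u_i\,D_{f_l}u_i .$$
We evaluate both sides with \eqref{eq:squares}. For $\xi_j=\nabla f_j$, the two brackets are $X$ and $0$. For $\xi_j=D_{f_j}u$, they are $-(2X\cdot\nabla u+u\dv X)$ and $u|\nabla\Psi|^2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{All energies}

We first write down the cocycle. Such Hilbert space embeddings of $\HH^n$ are classical (see \cite{FH}), but we need a concrete form. Let $\mathcal A$ be the group of isometries $x\mapsto bx+w$, with $b>0$ and $w\in\R^{m}\times\{0\}$. It acts simply transitively on $\HH^n$.

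\begin{lem}\label{lem:cocycle}
There are a $C^2$ harmonic isometric immersion $\alpha:\HH^n\to\Hc$ into a separable Hilbert space and isometries $\pi(g)$ of $\Hc$, $g\in\mathcal A$, such that
$$\alpha(gx)-\alpha(gx')=\pi(g)\big(\alpha(x)-\alpha(x')\big).$$
\end{lem}

\begin{proof}
Let $\theta(s)=s^{m/2}K_{m/2}(s)$, where $K_\nu$ is the modified Bessel function. Both $\theta$ and $\theta'$ are bounded on $(0,\infty)$ and decay exponentially, and
\begin{equation}\label{eq:ode}
s\theta''-(m-1)\theta'=s\theta .
\end{equation}
Thus $e^{\mathrm irx_p}\theta(ry)$ is harmonic for all $r>0$ and $1\le p\le m$. Multiplying \eqref{eq:ode} by $s\theta'$ and integrating gives
$$I:=\int_0^\infty s\,\theta^2\,ds=m\int_0^\infty s\,\theta'^2\,ds .$$

Let $\Hc=L^2((0,\infty),dr/r;\C^m)$, regarded as a real Hilbert space, and set
$$\alpha(x)_p(r)=I^{-1/2}\big(e^{\mathrm irx_p}\theta(ry)-\theta(r)\big).$$
Locally uniformly in $x$, this function and its $x$-derivatives of order at most two are bounded by a multiple of $re^{-br}$, for some $b>0$. So $\alpha$ is a $C^2$ harmonic map into $\Hc$. Substituting $s=ry$, we find that the induced metric is
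$$\frac1{Iy^2}\Big(\int_0^\infty s\theta^2ds\,\sum_{p=1}^mdx_p^2+m\int_0^\infty s\theta'^2ds\;dy^2\Big)=\frac{|dx|^2}{y^2}.$$
Finally, for $gx=bx+w$ take $(\pi(g)F)_p(r)=e^{\mathrm irw_p}F_p(br)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coef}]
Proposition~\ref{prop:hilbert} and Lemma~\ref{lem:cocycle} give $nS\le4T$, which is the shift $0$.

For the other shift, fix $1\le p\le m$ and $r>0$, and apply Theorem~\ref{thm:field} to $\Psi=e^{\mathrm ir(x_p+\mathrm iy)}$. With $s=ry$ we have
$$X=se^{-2s}\,y\partial_p,\qquad \dv X=0,\qquad |X|^2=s^2e^{-4s},\qquad |\nabla\Psi|^4=4s^4e^{-4s}.$$
Integrate the resulting inequality against $16\,dr/r$. Since
$$16\int_0^\infty se^{-4s}ds=1\qquad\text{and}\qquad 64\int_0^\infty s^3e^{-4s}ds=\frac32,$$
all dependence on the height disappears from the weights, and we obtain
\begin{equation}\label{eq:hor}
S\le4\sum_ia_i\|y\partial_pu_i\|^2+\frac32R .
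\end{equation}

In the vertical direction we use $f=\log y$, as in \cite{CY09}. Here $|\nabla f|=1$ and $\Delta f=-m$, so that $\int u_i\nabla f\cdot\nabla u_i=m/2$. Thus \eqref{eq:scalar} gives
\begin{equation}\label{eq:ver}
S\le\sum_ia_i\|2y\partial_nu_i-mu_i\|^2=4\sum_ia_i\|y\partial_nu_i\|^2-m^2R .
\end{equation}
Adding \eqref{eq:ver} to the $m$ inequalities \eqref{eq:hor} yields $nS\le4T-(m^2-\frac32m)R$. This is \eqref{eq:Y2} with $c=\lambda_*-3m/8$.
\end{proof}

\begin{rem}
Proposition~\ref{prop:hilbert} also gives \eqref{eq:yang} on complex hyperbolic space of real dimension $n$. One uses the holomorphic isometric immersion $w\mapsto(w^{\otimes j}/\sqrt j)_{j\ge1}$ of the unit ball; see \cite{Cal}.
\end{rem}

\subsection{High energies}

Here we prove more than Theorem~\ref{thm:shift} requires.

\begin{prop}\label{prop:high}
There are $\delta>0$ and $z_0<\infty$, depending only on $n$, such that every bounded open set in $\HH^n$ satisfies Yang's inequality with shift $\delta\sqrt z$ at every energy $z\ge z_0$.
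\end{prop}

Multiply the metric by $z\ge1$, and replace $\alpha$ by $\sqrt z\,\alpha$. The curvature becomes $-\kappa^2$ with $\kappa=z^{-1/2}$, and the energy becomes $1$. We use this normalization for the whole subsection. The goal is to show that
\begin{equation}\label{eq:goal}
4T-nS\ge c\,\kappa R\qquad\text{for all small }\kappa .
\end{equation}
Before rescaling, take $t=1/z$ in \eqref{eq:heat}. After rescaling this reads
\begin{equation}\label{eq:bdd}
\sum_{\lambda_i<1}u_i(x)^2\le C .
\end{equation}
In particular $\rho$, $\sigma$, $G$ and $K$ are uniformly bounded.

Let $|B_r|$ denote the volume of a ball of radius $r$. Choose $D=D(n)\ge1$ such that $|B_r|\le D|B_{r/2}|$ whenever $\kappa r\le1$. Put $L^2=4D(n+4)$ and assume $\kappa\le1/L$. For a point $o$, set
$$g_o(x)=\big(1-d(o,x)/L\big)_+,\qquad \Phi(o)=\tau_2(g_o,g_o).$$
Let $G_0$ be the operator $(1+\Delta)_+$ on $\R^n$, and let $\Phi_0>0$ be the quantity $\Phi(0)$ computed in $\R^n$ with the kernel of $G_0$. Fix
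$$\eta=\min\{L^{-4},\Phi_0/2\}.$$
The next lemma says that the remainder $E$ detects intermediate values of $\Phi$.

\begin{lem}\label{lem:interface}
There are $\ell,\kappa_0,c_0>0$, depending only on $n$, such that if $\kappa\le\kappa_0$ and $\eta/2\le\Phi(o)\le\eta$, then
$$\iint_{B(o,\ell)\times B(o,\ell)}\|E\|_\Hc^2\ge c_0 .$$
\end{lem}

\begin{proof}
Suppose not. Then there are $\kappa_j\to0$, sets $\Omega_j$ and points $o_j$ such that $\Phi(o_j)\in[\eta/2,\eta]$, while the integral over $B(o_j,j)\times B(o_j,j)$ tends to $0$. By Lemma~\ref{lem:cocycle} we may move $\Omega_j$ by an element of $\mathcal A$ and assume that $o_j=e_n$.

In the chart $x\mapsto e_n+\kappa_jx$, the metric is $(1+\kappa_jx_n)^{-2}|dx|^2$. It converges locally smoothly to the Euclidean metric. Let $G_j,K_j$ be the kernels in this chart. Write $\nabla,\nabla'$ for the Euclidean gradients in $x,x'$, and put $v=x-x'$.

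\smallskip\noindent\emph{Step 1: strong convergence.}
For a cutoff function $\chi$ and $\lambda_i<1$, Caccioppoli's inequality gives
$$\int\chi^2|\nabla u_i|^2\le\int(2\chi^2+4|\nabla\chi|^2)u_i^2 .$$
By \eqref{eq:bdd}, $\sum_i\|u_i\|_{H^1(Q)}^2$ is therefore bounded for large $j$, for each bounded open $Q\subset\R^n$. Hence $G_j$ and $K_j$ are bounded in $H^1_\loc(\R^{2n})$, and the mixed derivatives $\nabla\nabla'G_j$ are bounded in $L^2_\loc$. Along a subsequence, $G_j\to G_\infty$ and $K_j\to K_\infty$ in $L^2_\loc$ and almost everywhere.

The vectors $d\alpha_0(e_p)$, $1\le p\le n$, are orthonormal. The functions $\IP{\alpha(x)-\alpha(0),d\alpha_0(e_p)}_\Hc$ are rescalings of fixed smooth functions, and they converge to $x_p$ in $C^1_\loc$. Taking the components of $E$ along these vectors gives
\begin{equation}\label{eq:E0}
2(\nabla-\nabla')G_j+vK_j\longrightarrow0\qquad\text{in }L^2_\loc(\R^{2n}).
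\end{equation}
The $x'$-derivatives of $\nabla G_j$ are bounded in $L^2_\loc$. Up to an error tending to $0$, $\nabla G_j$ also equals $\nabla'G_j-\frac12vK_j$, whose $x$-derivatives are bounded in $L^2_\loc$. By the Kolmogorov--Riesz criterion, $\nabla G_j$ is precompact in $L^2_\loc$, and by symmetry so is $\nabla'G_j$.

Thus $G_j\to G_\infty$ strongly in $H^1_\loc$, and
\begin{equation}\label{eq:lim1}
2(\nabla-\nabla')G_\infty=-vK_\infty .
\end{equation}
Since $\nabla\nabla'G_\infty\in L^2_\loc$ and $K_\infty\in H^1_\loc$, this equation shows that $G_\infty\in H^2_\loc$.

\smallskip\noindent\emph{Step 2: the boundary disappears.}
As a function of $x$, the kernel $G_j$ lies in $H^1_0(\Omega_j)$ and satisfies $HG_j=G_j-K_j$. Test this equation against $\phi G_j$, where $\phi\in C_c^\infty(\R^{2n})$, and integrate in $x'$. Strong convergence lets us pass to the limit, and we get
$$G_\infty\,(\Delta_xG_\infty+G_\infty-K_\infty)=0\qquad\text{almost everywhere}.$$
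The first and second derivatives of $G_\infty$ vanish almost everywhere on $\{G_\infty=0\}$. By \eqref{eq:lim1}, so does $K_\infty$. Hence the bracket vanishes on that set too. Using the symmetry of the kernels, we conclude that
\begin{equation}\label{eq:lim2}
\Delta_xG_\infty+G_\infty=K_\infty=\Delta_{x'}G_\infty+G_\infty\qquad\text{on }\R^{2n}.
\end{equation}

\smallskip\noindent\emph{Step 3: the limit is a multiple of $G_0$.}
Write $\nabla^\pm=\nabla\pm\nabla'$. Taking the $\nabla^+$-divergence of \eqref{eq:lim1} and using \eqref{eq:lim2} gives
$$v\cdot\nabla^+K_\infty=0 .$$
Taking the $\nabla^-$-curl of \eqref{eq:lim1} gives $L_{pq}K_\infty=0$, where $L_{pq}=v_p\partial_q^--v_q\partial_p^-$. The operator $L_{pq}$ commutes with $\nabla^+$. Applying it to the last display, we find
$$v_p\partial_q^+K_\infty-v_q\partial_p^+K_\infty=0 .$$
So $\nabla^+K_\infty$ is both orthogonal and parallel to $v$. It therefore vanishes almost everywhere, and $K_\infty$ depends only on $v$.

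For $h\in\R^n$, the difference $G_\infty(x+h,x'+h)-G_\infty(x,x')$ now solves $\Delta_xw+w=0$. For almost every $x'$ it lies in $L^2(dx)$, by Fatou's lemma and the bound on $\sigma$. Hence it is zero. So $G_\infty$ is also a function of $v$, and it belongs to $L^2(\R^n)$.

In Fourier variables, \eqref{eq:lim1} and \eqref{eq:lim2} give
$$\nabla\big((1-|\xi|^2)\widehat G_\infty\big)=-4\xi\,\widehat G_\infty .$$
Thus $\widehat G_\infty$ is a constant multiple of $1-|\xi|^2$ on each side of the unit sphere. The outer constant is zero because $\widehat G_\infty\in L^2$. Therefore $G_\infty=\beta G_0$ for some $\beta\in\R$. Since $\Phi(o_j)\to\beta^2\Phi_0$, the choice of $\eta$ gives $0<|\beta|<1$.

\smallskip\noindent\emph{Step 4: contradiction.}
Choose $\phi\in C_c^\infty(\R^n)$ with $G_0\phi\ne0$, and let $\chi\in C_c^\infty(\R^n)$. The functions $\chi\,G_j\phi$ lie in $H^1_0(\Omega_j)$ and converge in $H^1$ to $\beta w$, where $w=\chi\,G_0\phi$. The form of $B$ is nonnegative on each of them. Passing to the limit and dividing by $\beta^2$,
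$$\|\nabla w\|^2-\|w\|^2+\beta\IP{w,G_0w}\ge0 .$$
Now let $\chi$ increase to $1$, so that $w\to G_0\phi$ in $H^1$. This gives $(\beta-1)\IP{\phi,G_0^3\phi}\ge0$. Hence $\beta\ge1$, contrary to Step 3.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
We have $4T-nS=4R-(n+4)S$. If this is at least $R$, then \eqref{eq:goal} holds. So assume that $S\ge3R/(n+4)$.

Put $V=\int g_o^2$. Then $V\ge|B_{L/2}|/4\ge|B_L|/(4D)$, and so $L^{-2}|B_L|\le V/(n+4)$. Integrating \eqref{eq:loc2} with $g=g_o$ over all $o$ gives
$$VS\le L^{-2}|B_L|\,R+\int\Phi\le\frac{VR}{n+4}+\int\Phi .$$
By \eqref{eq:loc1}, $\Phi(o)^{1/2}\le\int g_o\rho$. Therefore
$$\int_{\{\Phi<\eta\}}\Phi\le\eta^{1/2}\int\Phi^{1/2}\le L^{-2}|B_L|\,R\le\frac{VR}{n+4}.$$
It follows that $\int_{\{\Phi\ge\eta\}}\Phi\ge VR/(n+4)$. By \eqref{eq:bdd}, the compactly supported function $\Phi$ satisfies $\Phi\le C$ and $|\nabla\Phi|\le C$. In particular,
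$$|\{\Phi\ge\eta\}|\ge cR .$$

A Busemann function $b$ has $|\nabla b|=1$ and $\Delta b=m\kappa$. Integration by parts thus gives $m\kappa\int F\le\int|\nabla F|$ for every compactly supported Lipschitz $F\ge0$. Taking $F=\min\{1,(2\Phi/\eta-1)_+\}$, we obtain
$$|\{\eta/2\le\Phi\le\eta\}|\ge c\,\kappa R .$$
Finally, integrate Lemma~\ref{lem:interface} over $o$ in this set. Each pair $(x,x')$ is counted for a set of centres of volume at most $|B_\ell|\le C$. So $\iint\|E\|_\Hc^2\ge c\,\kappa R$, and Proposition~\ref{prop:hilbert} gives \eqref{eq:goal}.

In the original metric, \eqref{eq:goal} says that $4T-nS\ge c\sqrt z\,R$, as required.
\end{proof}

\subsection{Low energies}

We return to curvature $-1$. Again we prove a stronger statement than we need.

\begin{prop}\label{prop:low}
There is $\eps_0>0$, depending only on $n$, such that if $z=\lambda_*+\eps$ with $0<\eps\le\eps_0$, then every bounded open set in $\HH^n$ satisfies
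$$S\le C\eps^{1+\frac1{8m}}R .$$
\end{prop}

The proof cuts space repeatedly through centerpoints, in the manner of geometric separator theorems \cite{MTTV}. We use Rado's theorem \cite{Rado}: for a finite compactly supported measure on $\R^n$, there is a point in the convex hull of its support such that every closed half-space containing this point carries at least $1/(n+1)$ of the mass. Through the Klein model, the same holds in $\HH^n$.

\begin{proof}
For compactly supported $\psi\in H^1(\HH^n)$, let $\Ec(\psi)=\int(|\nabla\psi|^2-\lambda_*\psi^2)$. For vector-valued $\psi$, sum over the components.

\smallskip\noindent\emph{Step 1: two estimates.}
Let $r$ be the distance from a point $p$, and suppose first that $\psi$ vanishes near $p$. Write $\psi=\varphi\,(\sinh r)^{-m/2}$ and discard the angular derivatives. This gives
$$\Ec(\psi)\ge\int_{S^m}\int_0^\infty\Big(\varphi_r^2+\frac{m(m-2)}{4\sinh^2r}\,\varphi^2\Big)\,dr\,d\omega .$$
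Since $m(m-2)\ge-1$, Hardy's inequality on the half-line yields
\begin{equation}\label{eq:hardy}
\Ec(\psi)\ge\frac14\int\Big(\frac1{r^2}-\frac1{\sinh^2r}\Big)|\psi|^2\ge c\int e^{-r/2}|\psi|^2 .
\end{equation}
By density this holds for all $\psi$. It is a weak form of the Poincar\'e--Hardy inequality of \cite{BGG}.

Assume $\eps\le1$. Since $a_i\le\eps$, taking $t=1/\eps$ in \eqref{eq:heat} gives
\begin{equation}\label{eq:small}
\rho\le C\eps^{5/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: cutting.}
Let $U=(\sqrt{a_i}\,u_i)_i$. Then $|U|^2=\rho$ and $\Ec(U)=\eps R-S$. Fix $\mu>0$ and put $q=n/(n+1)$.

We build a binary tree of cells $P\subset\HH^n$. Each cell has a mass $w(P)=\int_P\rho$, and a Lipschitz function $0\le g_P\le1$ that vanishes outside $P$. The root is $\HH^n$, with $g_P=1$. A cell with $w(P)\le\mu$ is a leaf.

Otherwise, let $p$ be a centerpoint of the measure $\rho\mathbf 1_P$. Take a hyperplane through $p$, to be specified in Step 3, and let $s$ be the signed distance to it. With $\vartheta=\frac\pi2\min\{1,|s|\}$, define
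$$P_\pm=P\cap\{\pm s>0\},\qquad g_{P_\pm}=g_P\,\mathbf 1_{\{\pm s>0\}}\sin\vartheta,\qquad Z_P=\int_{\{|s|<1\}}|g_PU|^2 .$$
We have $w(P_\pm)\le q\,w(P)$, so the tree is finite. Let $Z$ be the sum of $Z_P$ over all cells that are cut.

For any $\psi$,
$$\Ec(\psi\sin\vartheta)+\Ec(\psi\cos\vartheta)=\Ec(\psi)+\int|\nabla\vartheta|^2|\psi|^2 .$$
Since $\Ec\ge0$ and $\pi^2/4<3$, it follows that
$$\Ec(g_{P_+}U)+\Ec(g_{P_-}U)\le\Ec(g_PU)+3Z_P .$$
By induction along the tree, every family $\mathcal F$ of pairwise disjoint cells satisfies
\begin{equation}\label{eq:anti}
\sum_{P\in\mathcal F}\Ec(g_PU)\le\eps R-S+3Z .
\end{equation}
Each cut loses at most $Z_P$ of the squared $L^2$ norm, so $\sum_{\rm leaves}\|g_PU\|^2\ge R-Z$.

For a leaf $P$, \eqref{eq:loc1} gives
$$\Ec(g_PU)-\eps\|g_PU\|^2+\mu\,w(P)\ge0 .$$
Summing over the leaves and using \eqref{eq:anti}, we arrive at
\begin{equation}\label{eq:SZ}
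S\le\mu R+4Z .
\end{equation}

\smallskip\noindent\emph{Step 3: the cost of the cuts.}
Choose the unit normal of the hyperplane at $p$ uniformly at random. For a point at distance $r$ from $p$ we have $\sinh|s|=\sinh r\,|\cos\omega|$, where $\omega$ is the angle between its direction and the normal. So $|s|<1$ has probability at most $Ce^{-r}$. We may therefore choose the hyperplane so that
$$Z_P\le C\int e^{-r}|g_PU|^2 .$$
Split this integral at radius $j\ge0$. Using \eqref{eq:small} inside and \eqref{eq:hardy} outside,
\begin{equation}\label{eq:ZP}
Z_P\le C\eps^{5/2}e^{mj}+Ce^{-j/2}\,\Ec(g_PU).
\end{equation}

For $l\ge0$, let $\mathcal F_l$ consist of the cells with $q^{-l}\mu<w(P)\le q^{-l-1}\mu$. No cell of $\mathcal F_l$ descends from another, so they are disjoint, and there are at most $q^lR/\mu$ of them. Let $J\ge1$, and use \eqref{eq:ZP} on $\mathcal F_l$ with $e^{mj}=Jq^{-l/2}$. By \eqref{eq:anti},
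\begin{align*}
Z&\le C\sum_{l\ge0}\Big(\eps^{5/2}Jq^{l/2}\frac R\mu+J^{-\frac1{2m}}q^{\frac l{4m}}(\eps R+3Z)\Big)\\
&\le C\eps^{5/2}J\,\frac R\mu+CJ^{-\frac1{2m}}(\eps R+Z).
\end{align*}
Take $\mu=\eps^{9/8}$ and $J=\eps^{-1/4}$. For small $\eps$, the term in $Z$ on the right can be absorbed, and we get $Z\le C\eps^{1+1/(8m)}R$. Together with \eqref{eq:SZ}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
For $z\le\lambda_*$, both sides of \eqref{eq:Y} vanish. For $z=\lambda_*+\eps$, the required inequality is $(n+4)S\le4\eps R$, by \eqref{eq:Y2}. Proposition~\ref{prop:low} gives this for all $\eps$ up to some $\eps_n>0$. At the other end, apply Proposition~\ref{prop:high} and take $\Lambda_n=\max\{z_0,(\lambda_*/\delta)^2,\lambda_*+\eps_n\}$.
\end{proof}

\section{Applications of the inequalities}\label{sec:app}

In this section $\Omega$ is any bounded open set in $\HH^n$. We begin with the hyperbolic forms of Yang's second inequality, the Payne--P\'olya--Weinberger inequality and the Hile--Protter inequality. They follow from Theorem~\ref{thm:coef} by the standard argument \cite{Ash02}.

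\begin{cor}
Put $\nu_i=\lambda_i-c_n$. For every $k\ge1$,
$$\nu_{k+1}\le\Big(1+\frac4n\Big)\frac1k\sum_{i=1}^k\nu_i,\qquad
\lambda_{k+1}-\lambda_k\le\frac4{nk}\sum_{i=1}^k\nu_i,\qquad
\sum_{i=1}^k\frac{\nu_i}{\lambda_{k+1}-\lambda_i}\ge\frac{nk}4 .$$
The last sum is infinite when $\lambda_{k+1}=\lambda_k$.
\end{cor}

\begin{proof}
We may assume $\nu_{k+1}>\nu_1$. Theorem~\ref{thm:coef} at $z=\lambda_{k+1}$ says that
$$\sum_{i=1}^k(\nu_{k+1}-\nu_i)\big(\nu_{k+1}-(1+\tfrac4n)\nu_i\big)\le0 .$$
Both factors are nonincreasing in $i$, and the first has positive mean. Chebyshev's sum inequality gives the first claim. The second follows because $\nu_k\ge\frac1k\sum_{i\le k}\nu_i$. The third follows from the first by Jensen's inequality for $t\mapsto t/(\nu_{k+1}-t)$.
\end{proof}

Next we bound the number of indices not covered by Theorem~\ref{thm:shift}.

\begin{cor}
There is a constant $C_n$ such that Cheng's conjectured inequality holds for every $k\ge C_n|\Omega|$. In particular, it holds for all $k$ when $|\Omega|\le1/C_n$.
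\end{cor}

\begin{proof}
Integrate \eqref{eq:heat} over $\Omega$, with $z=\Lambda_n$ and $t=1$. This shows that at most $C_n|\Omega|$ eigenvalues lie below $\Lambda_n$. For $k\ge C_n|\Omega|$ we therefore have $\lambda_{k+1}\ge\Lambda_n$.
\end{proof}

Finally, the exceptional interval costs only a constant factor in the growth estimate that the conjecture would imply. We use the monotonicity of Riesz means, as in \cite{HH}.

\begin{cor}
There is a constant $C_n$ such that, for every $k\ge1$,
$$\lambda_{k+1}-\lambda_*\le C_n\,k^{2/n}(\lambda_1-\lambda_*).$$
By Weyl's law, the exponent $2/n$ is optimal.
\end{cor}

\begin{proof}
Regard $S$ as a function of $z$. It is $C^1$, with $S'=2R$. For $z>\lambda_*$, put
$$F(z)=\frac{S(z)}{(z-\lambda_*)^{2+n/2}} .$$
By \eqref{eq:Y2}, Yang's inequality with shift $\lambda_*$ at $z$ is equivalent to $F'(z)\ge0$. So $F$ is nondecreasing on each side of the exceptional interval. Within that interval $S$ is nondecreasing. Hence
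$$F(z')\ge(\eps_n/\Lambda_n)^{2+n/2}F(z)\qquad\text{whenever }z'\ge z>\lambda_* .$$

Write $\mu_i=\lambda_i-\lambda_*$, which is positive by \eqref{eq:hardy}. We may assume $\mu_{k+1}\ge2\mu_1$. Take $z=\lambda_*+2\mu_1$ and $z'=\lambda_{k+1}$. Then $S(z)\ge\mu_1^2$ and $S(z')\le k\mu_{k+1}^2$. Therefore $k\,\mu_{k+1}^{-n/2}\ge c\,\mu_1^{-n/2}$, which is the claim.
\end{proof}

\end{document}
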